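\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Imp}{\textup{\textsc{ImproveMaxCSP}}}
\newcommand{\MinCSP}{\textup{\textsc{MinCSP}}}
\newcommand{\MCC}{\textup{\textsc{Multicolored Clique}}}
\newcommand{\PMC}{\textup{\textsc{Paired Minimum $st$-Cut}}}
\newcommand{\SymRel}{\mathrm{SymRel}}
\newcommand{\SymLang}{\textup{SymLang-N}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\ALLEQ}{\mathrm{AE}}

\title{A Short Proof of the Local Search Dichotomy for CSPs\\ Parameterized by Constraint Difference}
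\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we are given a boolean constraint satisfaction problem (CSP) together with a set $\calP$ of its constraints, and some unknown assignment satisfies a set of constraints within distance $k$ of $\calP$. The task is to find an assignment that is at least as good. Anand, Cohen-Addad, d'Orsi, Gupta, Lee, Panigrahi and Peng determined, for every symmetric predicate, whether this task is fixed-parameter tractable or W[1]-hard.

We give a short proof of their theorem. All tractable cases are solved by one algorithm based on bipartite matching, and all hard cases follow from one reduction from \MCC. The proof also lowers the running times from $2^{O(k\log k)}n^{O(1)}$ and $2^{O(k^2)}n^{O(1)}$ to $2^{O(k)}n^{O(1)}$, and it applies to every finite boolean language that is closed under negating variables.
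\end{abstract}

\section{Introduction}

Many NP-hard problems become tractable when the input is almost feasible, for example when all but $k$ of its constraints can be satisfied. Local search suggests a broader question: \emph{is it enough to be told, with at most $k$ errors, which constraints a good assignment satisfies?} Anand et al.~\cite{source} formalized this as the problem \Imp, defined in Section~\ref{sec:results}. They answered it for all \emph{symmetric} boolean predicates, those whose value is determined by the number of true literals.

\begin{theorem}[Main Theorem (Informal), \cite{source}]
A nontrivial symmetric predicate has a fixed-parameter tractable (FPT) \Imp\ problem if it is a conjunction ($r\AND$) or a binary equality ($2\ALLEQ$). For all other nontrivial symmetric predicates the problem is W[1]-hard.
\end{theorem}

The original proof, which is the only one we know of, has five parts. For $r\AND$ it combines branching, color coding and a densest-subhypergraph LP. For $2\ALLEQ$ it calls a \MinCSP\ algorithm and then recurses on small balanced cuts, following the unbreakability method of~\cite{kt,cchpp}. Hardness comes from three different sources: \PMC, \textsc{Multicolored Independent Set}, and the \MinCSP\ classification of Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{kkpw}.

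The proof in this paper has two parts.
\begin{itemize}
\item \textbf{One algorithm.} Given a current assignment, we guess the values of the few variables in the constraints that are to be gained. What remains is a maximum independent set problem in a bipartite graph. This is immediate for $r\AND$. For $2\ALLEQ$ it follows once each constraint to be gained is replaced by a linear lower bound, which is exact whether or not that constraint ends up satisfied.
\item \textbf{One reduction.} Every other language provides a gadget with five variables and at most nine constraints. We place one copy of it on each edge of a \MCC\ instance.
\end{itemize}
We rely on three textbook facts only: the construction of universal sets, K\H{o}nig's theorem, and the W[1]-hardness of \MCC.

\subsection{Related Work and Discussion}

Parameterized local search has mostly measured distance by the number of changed variables or vertices~\cite{fellows,szeider,km}. The distance in terms of constraints is due to~\cite{source}. Its special case in which $\calP$ contains all constraints is \MinCSP, which is classified in~\cite{kkpw}.

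Our algorithm combines known ideas. Its outer loop is the iterative compression of Reed, Smith and Vetta~\cite{rsv}, and its treatment of $2\ALLEQ$ extends the guess-and-cut step for \textsc{Edge Bipartization} of Guo et al.~\cite{guo}. Guessing values by color coding already appears in~\cite{source}. Optimizing over the union of two independent sets by matching is the optimized crossover of Aggarwal, Orlin and Tai~\cite{aot}; the resulting Lemma~\ref{lem:bipartite} is also a case of Creignou's tractable class of $2$-monotone constraints~\cite{creignou}. Replacing the difficult terms of an objective by linear bounds is the idea of the submodular-supermodular procedure of Narasimhan and Bilmes~\cite{nb}. Our observation is that here a guess of $O(k)$ bits makes the bound exact at the target assignment.

The digraph in our reduction is essentially the one behind the hardness of \PMC, due to Marx and Razgon~\cite{mr} (see also~\cite{kkpw}), and we include its analysis. Rewarding the separation of $s$ from $t$ by slightly more than the cost of a paired cut follows the $r\ALLEQ$ reduction of~\cite{source}. The simulation of constants is standard~\cite{cks}. The new ingredient is the gadget lemma, which covers all hard languages at once.

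A small change to the gadget also settles the language $\{x=y,\ x\wedge\neg y\}$, left open in~\cite{source} (Section~\ref{sec:open}). We do not classify all languages that lack negations.

\section{Our Results}\label{sec:results}

\subsection{Constraint Satisfaction Problems}

We keep the definitions of~\cite{source}. A \emph{language} $\Gamma$ is a fixed finite set of boolean relations. A \emph{clause} applies a relation of $\Gamma$ to a tuple of variables, not necessarily distinct. An instance $I=(V,\calC)$ consists of variables $V$ and clauses $\calC$, where several copies of a clause may be present. Its size is $n=\max(|V|,|\calC|)$. For any family $\calD$ of clauses, $\calD(\alpha)$ denotes the subfamily satisfied by the assignment $\alpha$.

\begin{framed}
\noindent\textbf{Problem:} $\Imp(\Gamma)$

\noindent\textbf{Input:} An instance $(V,\calC)$ over $\Gamma$, a set $\calP\subseteq\calC$, and an integer $k\ge 0$.

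\noindent\textbf{Parameter:} $k$

\noindent\textbf{Promise:} Some assignment $\alpha_0$, hidden from the algorithm, has $|\calC(\alpha_0)\,\Delta\,\calP|\le k$.

\noindent\textbf{Output:} Any assignment that satisfies at least $|\calC(\alpha_0)|$ clauses. We call such an assignment \emph{good}.
\end{framed}

We say that $\Gamma$ is \emph{closed under negation} if it contains $R\oplus b=\{a\oplus b: a\in R\}$ whenever it contains $R\subseteq\{0,1\}^r$ and $b\in\{0,1\}^r$. Clauses over such a language may be written with literals in place of variables.

\subsection{Special Languages}

For $S\subseteq\{0,\dots,r\}$, let $\SymRel(r,S)=\{a\in\{0,1\}^r:\sum_i a_i\in S\}$, and let $\SymLang(r,S)$ consist of all relations $\SymRel(r,S)\oplus b$. This language is \emph{trivial} if $\SymRel(r,S)$ is empty or all of $\{0,1\}^r$. We write $r\AND=\SymLang(r,\{r\})$ and $2\ALLEQ=\SymLang(2,\{0,2\})=\{x=y,\ x\ne y\}$.

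A relation is \emph{conjunctive} if it is a product of subsets of $\{0,1\}$, so that it is either empty or defined by a conjunction of literals. It is \emph{linear} if it is defined by a single equation $\bigoplus_{i\in T}x_i=c$, and then $|T|$ is its \emph{width}. Call $\Gamma$ \emph{easy} if all its relations are conjunctive, or if all its relations are linear of width at most two.

\subsection{The Characterization}

\begin{theorem}[Main Theorem (Formal)]\label{thm:main}
Let $\Gamma=\SymLang(r,S)$, where $r\ge1$ and $S\subseteq\{0,\dots,r\}$. If $\Gamma$ is trivial, $r\AND$ or $2\ALLEQ$, then $\Imp(\Gamma)$ is FPT. Otherwise it is W[1]-hard.
\end{theorem}

We obtain this from two statements that do not mention symmetry. They are proved in Sections~\ref{sec:alg} and~\ref{sec:hard}.

\begin{theorem}\label{thm:alg}
If $\Gamma$ is easy, then $\Imp(\Gamma)$ has a deterministic $2^{O(k)}n^{O(1)}$-time algorithm.
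\end{theorem}

\begin{theorem}\label{thm:hard}
If $\Gamma$ is closed under negation and is not easy, then $\Imp(\Gamma)$ is W[1]-hard, even when $\calP=\calC(\alpha)$ for a given assignment $\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three listed kinds of language are easy. Conversely, suppose that $\Gamma$ is easy and nontrivial, and let $R=\SymRel(r,S)$. If $R$ is conjunctive, it fixes some coordinate, so by symmetry it fixes all coordinates to the same value, and $\Gamma=r\AND$. If $R$ is linear of width at most two, its equation involves some coordinate, so by symmetry it involves all of them. Then $r\le2$, and $\Gamma$ is $1\AND$ or $2\ALLEQ$. Now apply Theorems~\ref{thm:alg} and~\ref{thm:hard}.
\end{proof}

\section{FPT Algorithm for $r$AND and 2AE}\label{sec:alg}

This section proves Theorem~\ref{thm:alg}. Throughout, $\Gamma$ is easy and $r$ is its largest arity.

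\subsection{Preliminaries}

Our guesses come from a universal set.

\begin{theorem}[Naor, Schulman and Srinivasan~\cite{nss}]\label{thm:universal}
Given a set $V$ and an integer $t\ge0$, one can construct in time $2^{O(t)}|V|^{O(1)}$ a family $\calF$ of assignments $V\to\{0,1\}$ with the following property. For every assignment $\gamma$ and every $W\subseteq V$ with $|W|\le t$, some $\beta\in\calF$ agrees with $\gamma$ on $W$.
\end{theorem}

\begin{lemma}\label{lem:bipartite}
Let $\calD$ be a family of conjunctions of literals, and suppose that $\calD=\calD(\alpha)\cup\calD(\beta)$ for two assignments $\alpha,\beta$. Then an assignment $\sigma$ maximizing $|\calD(\sigma)|$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Join two members of $\calD$ by an edge if one contains a literal and the other contains its negation. Each member is satisfiable on its own, so a subfamily is satisfiable exactly when it is an independent set. The independent sets $\calD(\alpha)$ and $\calD(\beta)$ cover the graph, so it is bipartite. By K\H{o}nig's theorem, a maximum matching yields a maximum independent set. Make all literals in this set true.
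\end{proof}

\subsection{Algorithm with Variable Solution}

We first assume that the current solution is an assignment. Only the number of gained clauses has to be bounded.

\begin{lemma}\label{lem:step}
Given an instance $(V,\calC)$ over $\Gamma$, an assignment $\alpha$ and an integer $k\ge0$, one can find in time $2^{O(k)}n^{O(1)}$ an assignment that satisfies at least $|\calC(\gamma)|$ clauses for every $\gamma$ with $|\calC(\gamma)\setminus\calC(\alpha)|\le k$.
\end{lemma}

\begin{proof}
Take $\calF$ from Theorem~\ref{thm:universal} with $t=rk$. For each $\beta\in\calF$ we compute a candidate $\sigma$ in polynomial time, and we return the best candidate. For the analysis, fix $\gamma$, and consider a $\beta\in\calF$ that agrees with $\gamma$ on all variables of the clauses in $\calC(\gamma)\setminus\calC(\alpha)$. Then
\begin{equation}\label{eq:cover}
\calC(\gamma)\subseteq\calC(\alpha)\cup\calC(\beta).
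\end{equation}

\emph{Conjunctive relations.} Let $\sigma$ be given by Lemma~\ref{lem:bipartite} for $\calD=\calC(\alpha)\cup\calC(\beta)$. By~\eqref{eq:cover}, $|\calC(\sigma)|\ge|\calD(\sigma)|\ge|\calD(\gamma)|=|\calC(\gamma)|$.

\emph{Linear relations of width at most two.} Write $x^\alpha$ for the literal on $x$ that is true under $\alpha$, and similarly $x^\beta$. Build $\calD$ from the clauses $C\in\calC(\alpha)\cup\calC(\beta)$ as follows. If $C$ depends on at most one variable, it is a literal or the empty conjunction, and we add it unchanged. Otherwise $C$ is $x=y$ or $x\neq y$ for distinct variables $x,y$.
\begin{enumerate}
\item If $C\in\calC(\alpha)$, add the two conjunctions $x^\alpha\wedge y^\alpha$ and $\neg x^\alpha\wedge\neg y^\alpha$.
\item If $C\notin\calC(\alpha)$, add the two one-literal conjunctions $x^\beta$ and $y^\beta$.
\end{enumerate}
Every member of $\calD$ is satisfied by $\alpha$ or by the complement of $\alpha$. So Lemma~\ref{lem:bipartite} applies; let $\sigma$ be its output.

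View clauses and literals as $0/1$-valued functions. A clause of the first type equals the sum of its two conjunctions. A clause of the second type is satisfied by $\beta$, so it is true exactly when $x^\beta=y^\beta$. Hence
\[
C\ \ge\ x^\beta+y^\beta-1,\qquad\text{with equality unless } x^\beta=y^\beta=0 .
\]
The exception does not occur at $\gamma$: it would put $C$ in $\calC(\gamma)\setminus\calC(\alpha)$, and then $\gamma$ would agree with $\beta$ on $x$ and $y$. Let $m$ be the number of clauses of the second type. Summing over all clauses, and using~\eqref{eq:cover} for the final equality, we get
\[
|\calC(\sigma)|\ \ge\ |\calD(\sigma)|-m\ \ge\ |\calD(\gamma)|-m\ =\ |\calC(\gamma)|.\qedhere
\]
\end{proof}

\subsection{From Clause Solution to Variable Solution}

The same lemma, used repeatedly, produces the starting assignment.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Order $\calP$ arbitrarily and let $\calP_i$ consist of its first $i$ clauses. Start with any assignment $\sigma_0$. For $i=1,\dots,|\calP|$, obtain $\sigma_i$ by applying Lemma~\ref{lem:step} to $(V,\calP_i)$, $\sigma_{i-1}$ and $k+1$.

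We claim that $\sigma_i$ violates no more clauses of $\calP_i$ than $\alpha_0$ does. This is clear for $i=0$. If it holds for $i-1$, then $\sigma_{i-1}$ violates at most $k$ clauses of $\calP_{i-1}$, and so at most $k+1$ clauses of $\calP_i$. Thus the guarantee of Lemma~\ref{lem:step} covers $\gamma=\alpha_0$, which proves the claim for $i$.

The last assignment $\alpha=\sigma_{|\calP|}$ therefore has
\[
|\calC(\alpha_0)\setminus\calC(\alpha)|\ \le\ |\calC(\alpha_0)\setminus\calP|+|\calP\setminus\calC(\alpha)|\ \le\ |\calC(\alpha_0)\setminus\calP|+|\calP\setminus\calC(\alpha_0)|\ \le\ k .
\]
Applying Lemma~\ref{lem:step} to $(V,\calC)$, $\alpha$ and $k$ gives a good assignment. We made at most $n+1$ calls, so the time bound holds, whether or not the promise does.
\end{proof}

\section{Hardness Proof for All Other Languages}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}, so $\Gamma$ is closed under negation and is not easy. For now we let clauses contain the constants $0$ and $1$ as well as literals; we remove the constants at the end of the proof. We say that $\Gamma$ \emph{expresses} a boolean function if a single such clause computes it.

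\subsection{The Gadget}

Think of a pair $(u,v)$ of variables as an arc. Under an assignment, the arc is \emph{cut} if $(u,v)=(1,0)$ and \emph{level} if $u=v$. The gadget charges at least one clause for cutting either of two arcs, but allows both to be cut for that same price.

\begin{lemma}\label{lem:gadget}
$\Gamma$ expresses the unit clauses $x$ and $\neg x$. Moreover, there are a family $\calG$ of at most nine clauses on variables $u_1,v_1,u_2,v_2,w$ and a subfamily $\calQ\subseteq\calG$ with the following properties.
\begin{enumerate}
\item[(a)] If $w=0$ and both arcs $(u_1,v_1),(u_2,v_2)$ are level, the satisfied clauses are exactly those of $\calQ$.
\item[(b)] If $w=1$ and both arcs are cut, exactly $|\calQ|-1$ clauses are satisfied.
\item[(c)] Every assignment satisfies at most $|\calQ|$ clauses, and at most $|\calQ|-1$ if it cuts an arc.
\end{enumerate}
\end{lemma}

\begin{proof}
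Some $R\in\Gamma$ is not conjunctive. Then there are $a,b\in R$ and $c\notin R$ with $c_i\in\{a_i,b_i\}$ for all $i$. Indeed, otherwise we could reach any tuple in the product of the projections of $R$ by changing one coordinate at a time without leaving $R$. In coordinate $i$ of $R$, put the constant $a_i$ if $a_i=b_i$, the literal $u\oplus a_i$ if $c_i\ne a_i$, and the literal $v\oplus a_i$ otherwise. The values $(u,v)=(0,0),(1,1),(1,0)$ give the tuples $a,b,c$. So we have a clause $A(u,v)$ that is true on level arcs and false on cut arcs. In particular $A(1,x)=x$, which provides the unit clauses.

\emph{Case 1: all relations of $\Gamma$ are linear.} One of them has width at least three, so $\Gamma$ expresses $u\oplus v=w$. Let $\calG=\calQ$ consist of
\[
u_1\oplus v_1=w,\qquad u_2\oplus v_2=w,\qquad \neg w .
\]
Properties (a)--(c) are immediate.

\emph{Case 2: some relation of $\Gamma$ is not linear.} Let $f$ be its indicator function. Some two-dimensional face of the cube contains an odd number of points with $f=1$. Otherwise each difference $f(x)\oplus f(x\oplus e_i)$ would be unchanged by flipping any coordinate, hence constant, and the relation would be linear. On such a face, $f$ is the conjunction or the disjunction of two literals. So $\Gamma$ expresses $w\wedge x$ or $\neg w\vee x$. In either case we have a clause $B$ and a constant $g\in\{0,1\}$ with $B(1,x)=x$ and $B(0,x)=g$. Let $\calG$ consist of
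\[
A(u_i,v_i),\qquad B(w,u_i),\qquad B(w,\neg v_i)\qquad (i=1,2),
\]
together with three copies of $\neg w$ if $g=0$, or one copy of $w$ if $g=1$. The number of satisfied clauses is
\[
\begin{cases}
g+3+A(u_1,v_1)+A(u_2,v_2) & \text{if } w=0,\\[2pt]
g+\sum_{i=1}^{2}\bigl(A(u_i,v_i)+u_i+(1-v_i)\bigr) & \text{if } w=1.
\end{cases}
\]
When $w=0$, only the two $A$-clauses depend on the arcs. So (a) holds with $|\calQ|=g+5$, and (c) holds for $w=0$. When $w=1$, each term of the sum is at most $2$, with equality if the arc is cut. This gives (b) and the rest of (c).
\end{proof}

\subsection{The Reduction}

We reduce from the following W[1]-hard problem~\cite[Chapter~13]{book}.

\begin{framed}
\noindent\textbf{Problem:} \MCC

\noindent\textbf{Input:} A graph $G$ whose vertices are partitioned into independent sets $U_1,\dots,U_l$, with $l\ge2$.

\noindent\textbf{Parameter:} $l$

\noindent\textbf{Output:} Whether $G$ has a clique with one vertex in each $U_i$.
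\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $L=\binom l2$. We may assume that every vertex has a neighbor in every class other than its own: repeatedly delete the vertices that do not, and answer no if a class becomes empty.

\emph{Construction.} We build a digraph with special nodes $s$ and $t$. For each class $U_i=\{a_1,\dots,a_m\}$, take a sequence of nodes $s=p_0,p_1,\dots,p_m=t$ whose inner nodes are new. For each $h\in\{1,\dots,m\}$ and each $j\ne i$, add a directed path $\Pi(a_h,j)$ from $p_{h-1}$ to $p_h$ with new inner nodes. This path has one arc for each edge between $a_h$ and $U_j$, and the arc is labeled by that edge. Each edge of $G$ thus labels exactly two arcs, one for each endpoint.

Regard $t$ as the constant $0$ and all other nodes as variables. For each edge $e$ of $G$, add a copy of $\calG$ on the two arcs labeled $e$ and a new variable $w_e$. Add also $L+1$ copies of the unit clause $s$. Let $\alpha$ be the all-zero assignment, and set $\calP=\calC(\alpha)$ and $k=10L+1$. By (a), $\calP$ is the union of the copies of $\calQ$.

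\emph{A clique gives a better assignment near $\calP$.} Given a multicolored clique $K$, define $\gamma$ as follows. Put $w_e=1$ for the $L$ edges of $K$. In a class $U_i$ whose clique vertex is $a_h$, give the value $1$ to all nodes on the paths of $a_1,\dots,a_{h-1}$. On each path $\Pi(a_h,j)$, give the value $1$ to the nodes before the arc labeled by an edge of $K$. All remaining variables are $0$.

Now $s=1$, the arcs labeled by edges of $K$ are cut, and all other arcs are level. By (b), $L$ gadgets lose one satisfied clause each. By (a), no clause in any other gadget changes its value. Hence
\[
|\calC(\gamma)|=|\calP|-L+(L+1)=|\calP|+1,\qquad |\calC(\gamma)\,\Delta\,\calP|\le 9L+(L+1)=k .
\]

\emph{Any better assignment gives a clique.} Suppose that $|\calC(\sigma)|>|\calP|$, and let $F$ be the set of labels of the arcs cut by $\sigma$. By (c),
\[
|\calC(\sigma)|\le|\calP|-|F|+(L+1)\,\sigma(s),
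\]
so $\sigma(s)=1$ and $|F|\le L$. In each class $U_i$ there is then an index $h$ with $\sigma(p_{h-1})=1$ and $\sigma(p_h)=0$; put $b_i=a_h$. For every $j\ne i$, the path $\Pi(b_i,j)$ contains a cut arc, so $F$ contains an edge from $b_i$ to $U_j$. Thus $F$ has an edge between each of the $L$ pairs of classes, and therefore exactly one. The edge between $U_i$ and $U_j$ must contain both $b_i$ and $b_j$. So $b_1,\dots,b_l$ form a clique.

\emph{Removing the constants.} Replace $1$ by a new variable $z$ and $0$ by $\neg z$, and extend $\alpha$ and $\gamma$ by $z=1$. It suffices to ensure that if some assignment satisfies more than $|\calP|$ clauses, then so does one with $z=1$. If every relation of $\Gamma$ is invariant under complementing all coordinates, this is automatic, since we can complement the whole assignment. Otherwise some $R\in\Gamma$ contains a tuple $a$ but not its complement. Put $z$ in the coordinates where $a_i=1$ and $\neg z$ in the others. The resulting clause holds exactly when $z=1$. Add $N$ copies of it to both $\calC$ and $\calP$, where $N$ is the number of all other clauses. An assignment with $z=0$ now satisfies at most $N\le|\calP|$ clauses. We still have $\calP=\calC(\alpha)$, and $\calC(\gamma)\,\Delta\,\calP$ is unchanged.

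The instance is built in polynomial time, and $k$ depends only on $l$. It satisfies the promise, with $\alpha_0=\gamma$ if $G$ has a multicolored clique and with $\alpha_0=\alpha$ otherwise. A good assignment satisfies more than $|\calP|$ clauses if and only if the clique exists.
\end{proof}

\subsection{A Language without Negations}\label{sec:open}

The proof of Theorem~\ref{thm:main} is complete. We end by answering a question from~\cite{source}.

\begin{proposition}
$\Imp(\{x=y,\ x\wedge\neg y\})$ is W[1]-hard.
\end{proposition}

\begin{proof}
Use a gadget with two private variables $w,w'$. It consists of three copies of $w'\wedge\neg w$ and the clauses
\[
u_i=v_i,\qquad u_i\wedge\neg w',\qquad w\wedge\neg v_i\qquad(i=1,2).
\]
If $(w,w')=(0,1)$, the satisfied clauses are the three copies and the equalities of the level arcs. For any other value of $(w,w')$, the three copies fail and each arc contributes at most two satisfied clauses. It contributes exactly two if it is cut and $(w,w')=(1,0)$. So (a)--(c) hold with $|\calQ|=5$, where $(0,1)$ plays the role of $w=0$ and $(1,0)$ that of $w=1$.

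Run the reduction above with this gadget, making $t$ a variable and replacing each unit clause $s$ by $s\wedge\neg t$. No constants occur. An assignment that satisfies more than $|\calP|$ clauses must have $s=1$ and $t=0$, and the rest of the analysis is unchanged.
\end{proof}

\end{document}
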